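\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rank}{\mathbf r}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\TW}{\operatorname{TW}}
\newcommand{\WL}{\operatorname{WL}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\MM}{\mathcal M}
\newcommand{\un}{\underline{n}}

\begin{document}

\title{The total weight of maximal Weierstrass loci on tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini and Kawaguchi showed that the gap sequences of a divisor of degree $d$ and rank $r$ on a tropical curve of genus $g$ have total weight $rg-r+d$ when the Weierstrass locus is finite. We remove the finiteness assumption. The total weight of the maximal Weierstrass loci is always at least $rg-r+d$; we characterize equality and prove a polynomial upper bound. For the canonical divisor, the least total weight is $g^2-1$ in every genus, and the greatest has order exactly $g^5$.
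\end{abstract}

\maketitle

\section{Introduction}
Fix a tropical curve $\Gamma$ of genus $g\geq 2$, with canonical divisor $K$ and Baker--Norine rank function $\rank$. Throughout, $D$ is a divisor on $\Gamma$ of degree $d\geq1$ and rank $r\geq 0$, and $D_p$ is the $p$-reduced divisor linearly equivalent to $D$.

For $p\in\Gamma$, the rank of $D-m(p)$ drops at exactly $r+1$ positive integers $m$. Listed in increasing order, they form the \emph{gap sequence} $\un_D(p)=(n_1(p),\dots,n_{r+1}(p))$, whose \emph{weight} is
\[
\wt_D(p)=\sum_{i=1}^{r+1}\bigl(n_i(p)-i\bigr).
\]
The points of positive weight form the \emph{Weierstrass locus} $\WL(D)$. This set can be infinite, and Baker \cite[Remark~4.14]{Baker} asked what becomes of the classical count of Weierstrass points. Amini, Gierczak and Richman \cite{AGR} attached to a closed connected set $A\subseteq\Gamma$ the integer
\begin{equation}\label{eq:mu}
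\mu_D(A)=\sum_{p\in A}D(p)+(g(A)-1)\,r-\sum_{\nu\in\partial^{\rm out}A}s_\nu .
\end{equation}
Here $g(A)$ is the first Betti number of $A$, $\partial^{\rm out}A$ is the set of tangent directions leaving $A$, and $s_\nu$ is the least slope along $\nu$ of a rational function $f$ with $D+\zero(f)\geq0$. They proved that these integers add up to $rg-r+d$ over the connected components of $\WL(D)$. Amini and Kawaguchi \cite[Theorem~1.1]{AK} then showed that an isolated point $p$ of $\WL(D)$ has gap sequence $(1,\dots,r,D_p(p)+1)$, and deduced that
\begin{equation}\label{eq:AK}
\sum_{p\in \WL(D)}\wt_D(p)=rg-r+d\qquad\text{if $\WL(D)$ is finite.}
\end{equation}

They also proposed a substitute for this sum when $\WL(D)$ is infinite. Order sequences coordinatewise, and put $\WL_{\geq\un}(D)=\{p\mid \un_D(p)\geq\un\}$. A \emph{maximal $D$-Weierstrass locus} is a connected component $B$ of some $\WL_{\geq\un}(D)$ on which $\un_D$ is identically $\un$. We write $\wt_D(B)$ for the common weight of its points, $\MM(D)$ for the finite set of maximal loci, and
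\[
\TW(D)=\sum_{B\in\MM(D)}\wt_D(B)
\]
for the \emph{total weight}. If $\WL(D)$ is finite, this is the sum in \eqref{eq:AK}. In \cite{AK}, $\TW(K)$ is studied for $g\leq3$, and it is observed to be at most an unspecified constant depending on $g$. Question~8.1 there asks for lower and upper bounds, and Question~8.2 asks how the two kinds of weights compare.

Our first theorem extends \eqref{eq:AK} to all divisors and answers the second question.

\begin{Theorem}\label{thm:lower}
Let $\Gamma$ and $D$ be as above.
\begin{enumerate}
\item Each $B\in\MM(D)$ is a tree, possibly a point, contained in $\WL(D)$. For $p\in B$ we have $\mu_D(B)=D_p(p)-r\leq\wt_D(B)$.
\item For each connected component $A$ of $\WL(D)$,
\[
\mu_D(A)\leq\sum_{B\in\MM(D),\,B\subseteq A}\mu_D(B).
\]
\item We have
\[
\TW(D)\geq rg-r+d .
\]
Equality holds if and only if each connected component of $\WL(D)$ contains exactly one maximal locus and $\un_D(p)=(1,\dots,r,D_p(p)+1)$ for all $p\in\Gamma$.
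\end{enumerate}
\end{Theorem}

The proof rewrites \eqref{eq:mu} as an integral with respect to the Euler characteristic $\chi$. In this form the theorem of \cite{AGR} becomes an identity for gap sequences, valid for every $D$:
\begin{equation}\label{eq:euler}
\sum_{t\geq1}\chi\bigl(\{p\in\Gamma\mid n_{r+1}(p)\geq r+1+t\}\bigr)=rg-r+d .
\end{equation}

We turn to upper bounds. Contracting the bridges of $\Gamma$ changes neither the number of maximal loci nor their weights. Let $e(\Gamma)$ be the number of edges of the contracted curve, the vertices being its points of valence at least $3$. Thus $g\leq e(\Gamma)\leq 3g-3$.

\begin{Theorem}\label{thm:upper}
Put $\rho=\min(r,g-1)$. Then
\begin{align*}
|\MM(D)|&\leq e(\Gamma)(\rho+1)(d-\rho)+e(\Gamma)-g+1,\\
\TW(D)&\leq(\rho+1)\bigl(d-r-\tfrac{\rho}{2}\bigr)\,|\MM(D)| .
\end{align*}
In particular, $|\MM(K)|<e(\Gamma)\,g^2<3g^3$ and $\TW(K)<\frac12 e(\Gamma)\,g^4<\frac32g^5$.
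\end{Theorem}

Each connected component of $\WL_{\geq\un}(D)$ contains a maximal locus. Hence the constant in \cite[Remark~3.8]{AK}, which bounds the number of these components, can be taken polynomial in $g$ and $d$.

In genus $3$ one has $8\leq\TW(K)\leq 24$, and $\TW(K)\in\{8,12\}$ if $\Gamma$ has no cut vertices \cite[Theorem~1.8 and \S6]{AK}. One might therefore expect the classical total $g^3-g$ to be an upper bound, at least for curves without cut vertices. This is false: Theorem~\ref{thm:upper} gives the correct order of growth.

\begin{Theorem}\label{thm:sharp}
\begin{enumerate}
\item For every $g\geq2$, there is a tropical curve of genus $g$ without cut vertices for which $\WL(K)$ is finite.
\item Let $g\geq16$ and $d\geq 2g-2$. There are a hyperelliptic tropical curve $\Gamma$ of genus $g$ without cut vertices and a divisor $D$ of degree $d$, with $D\sim K$ if $d=2g-2$, such that $e(\Gamma)=g+O(\sqrt g)$ and
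\[
|\MM(D)|=\bigl(1+O(g^{-1/2})\bigr)g^2(d-g+1),\qquad
\TW(D)=\bigl(\tfrac12+O(g^{-1/2})\bigr)g^4(d-g+1).
\]
The implied constants are absolute.
\end{enumerate}
\end{Theorem}

For the curves in (2), both inequalities of Theorem~\ref{thm:upper} are asymptotic equalities as $g\to\infty$, uniformly in $d\geq 2g-2$. In particular, the constant $\frac12$ in $\TW(K)<\frac12e(\Gamma)g^4$ is optimal. Together with \eqref{eq:AK}, the three theorems give the following answer to \cite[Question~8.1]{AK}.

\begin{Corollary}\label{cor:main}
As $\Gamma$ ranges over the tropical curves of genus $g\geq2$,
\[
\min\TW(K)=g^2-1\qquad\text{and}\qquad \tfrac12g^5-O(g^{9/2})\leq\max\TW(K)<\tfrac32g^5 .
\]
\end{Corollary}

For $g=2$ the minimum is $3$. The value $6$ recorded in \cite[\S6.5]{AK} should read $3$, since the three maximal points found there have weight one.

We do not determine the leading constant of the maximum over all curves of genus $g$. We do determine it for hyperelliptic curves. This follows from an exact formula, which gives a meaning in every genus to the number $(g^3-g)/2$ in \cite[Theorem~1.8(1)]{AK}.

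\begin{Theorem}\label{thm:hyp}
If $\Gamma$ is hyperelliptic, then
\[
\sum_{t\geq1}\chi\bigl(\{p\in\Gamma\mid\wt_K(p)\geq t\}\bigr)=\frac{g^3-g}{2},
\]
$|\MM(K)|\leq g^3-g^2$, and $\TW(K)\leq\frac12g^3(g-1)^2$. The maximum of $\TW(K)$ over hyperelliptic curves of genus $g$ is $\frac12g^5+O(g^{9/2})$.
\end{Theorem}

Finally, on a bridgeless curve of genus at most $3$, every maximal $K$-Weierstrass locus is a point \cite[\S6]{AK}. Question~8.3 of \cite{AK} asks for a bridgeless curve on which this fails. There is one in the next genus.

\begin{Proposition}\label{prop:segment}
There is a tropical curve of genus $4$ without cut vertices on which some maximal $K$-Weierstrass locus is a segment of positive length.
\end{Proposition}

We mention some other related work. Richman \cite{Richman} proved that $\WL(D)$ is finite for a generic divisor class; this does not cover the canonical class. Borz\`i \cite{Borzi} studied which gap sequences occur on finite graphs. The convexity property behind Theorem~\ref{thm:upper} comes from Luo's special open sets \cite{Luo}. Luo \cite{Luo26} has recently extended these to symmetric powers, and has bounded the number of components of the set of effective divisors $E$ of given degree with $|D-E|=\emptyset$. We do not use those bounds.

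\subsection*{Organization of this paper}
Section~\ref{sec:prelim} collects the known results that we need. Section~\ref{sec:euler} expresses $\mu_D$ as an Euler integral. Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:sharp} are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:sharp}. Section~\ref{sec:rest} contains the proofs of Theorem~\ref{thm:hyp} and Proposition~\ref{prop:segment}, and Section~\ref{sec:questions} states what remains open.

\section{Preliminaries}\label{sec:prelim}
A tropical curve is a compact connected metric graph. We refer to \cite{BJ} for its divisor theory, and we use the sign conventions of \cite{AK}.

\subsection{Divisors and rational functions}
The coefficient of $\zero(f)$ at $p$ is minus the sum of the outgoing slopes $\slope_\nu(f)$, $\nu\in T_p\Gamma$. For a divisor $F$, let $\Rat(F)=\{f\mid F+\zero(f)\geq0\}$. A function in $\Rat(F)$ is concave on every open edge that misses the support of $F$.

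The set $\Rat(F)$ is closed under minima and under adding constants. It is finitely generated under these two operations \cite[Theorem~6]{HMY}. If $F\geq0$, the slopes of any $f\in\Rat(F)$ are at most $\deg F$ in absolute value, because the slopes of $f$ leaving a set $\{f\leq t\}$ are positive and have sum at most $\deg F$.

The canonical divisor is $K=\sum_p(\val(p)-2)(p)$. The Riemann--Roch formula \cite{BN,GK,MZ} reads $\rank(F)-\rank(K-F)=\deg F-g+1$. If $F$ is \emph{special}, meaning that both ranks are nonnegative, then Clifford's inequality gives
\begin{equation}\label{eq:clifford}
2\,\rank(F)\leq\deg F\leq 2g-2 .
\end{equation}

Parametrize a closed edge, possibly a loop, by an interval at constant speed. For points $x_i,y_i$ of this interval,
\begin{equation}\label{eq:slide}
x_1+\dots+x_m=y_1+\dots+y_m\quad\Longrightarrow\quad (x_1)+\dots+(x_m)\sim(y_1)+\dots+(y_m).
\end{equation}
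Indeed, the function on the interval that realizes this equivalence takes the same value at the two ends, so it extends to $\Gamma$ by a constant.

We have $|F|\neq\emptyset$ if and only if the $q$-reduced divisor equivalent to $F$ is nonnegative at $q$. Reducedness is tested by Dhar's burning algorithm \cite{Luo}. Suppose $F$ is effective away from $q$. A fire starts at $q$, and it passes a point $p$ once it reaches $p$ from more than $F(p)$ directions. Then $F$ is $q$-reduced if and only if all of $\Gamma$ burns.

Contracting bridges preserves the ranks of divisors; see \cite{KY}. The fibers of the contraction are connected, so it induces a weight-preserving bijection between maximal loci.

\subsection{Hyperelliptic tropical curves}
A curve is \emph{hyperelliptic} if it has a divisor of degree $2$ and rank $1$. A curve without leaves is hyperelliptic if and only if it has an involution whose quotient is a tree \cite{Chan}. Let $\Gamma$ be hyperelliptic, and let $o$ be a fixed point of this involution, taken after removing pendant trees. Kawaguchi and Yamaki \cite[Theorem~1.14]{KY} (see also \cite[Proposition~2.4]{AK}) proved that the rank of an effective divisor $F$ is the larger of $\deg F-g$ and $\max\{k\mid |F-2k(o)|\neq\emptyset\}$. Thus, for every divisor $F$ and every $k\geq0$,
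\begin{equation}\label{eq:KY}
\rank(F)\geq k\quad\Longleftrightarrow\quad \deg F\geq g+k\ \text{ or }\ |F-2k(o)|\neq\emptyset .
\end{equation}
Taking $F=K$ and $k=g-1$ gives $K\sim(2g-2)(o)$.

\subsection{Semicontinuity of gap sequences}
By \cite[Theorem~1.6]{AK}, each $\WL_{\geq\un}(D)$ is closed and has finitely many connected components. So $\Gamma$ has a loopless model whose vertex set contains the support of $D$ and such that $\un_D$ is constant on each open edge. We call such a model \emph{adapted}. The value of $\un_D$ at a vertex is at least its value on any adjacent open edge.

\section{Gap sequences and Euler integration}\label{sec:euler}
For $0\leq k\leq r$, put
\[
u_k(p)=\max\{m\geq0\mid\rank(D-m(p))\geq k\}=n_{r+1-k}(p)-1 .
\]
Then $u_k\geq r-k$, $u_0(p)=D_p(p)$, $\WL(D)=\{u_0\geq r+1\}$, and
\begin{equation}\label{eq:wt}
\wt_D(p)=\sum_{k=0}^r\bigl(u_k(p)-(r-k)\bigr).
\end{equation}

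\subsection{Maximal loci}
\begin{Lemma}\label{lem:max}
Distinct maximal loci are disjoint. Let $C$ be a connected component of a set $\{u_k\geq m\}$ or of a set $\WL_{\geq\un}(D)$. Then $C$ contains a maximal locus, and it contains every maximal locus that it meets.
\end{Lemma}

\begin{proof}
For $p\in\Gamma$, let $B_p$ be the component of $\WL_{\geq\un_D(p)}(D)$ containing $p$. A maximal locus equals $B_p$ for each of its points $p$, and $B_p\subseteq C$ whenever $p\in C$. This gives the first and last assertions. Now choose $p\in C$ with $\un_D(p)$ maximal among the values of $\un_D$ on $C$. Then $\un_D$ is constant on $B_p$, so $B_p$ is a maximal locus.
\end{proof}

\subsection{The weight $\mu_D$ as an integral}
Let $A$ be a closed subgraph of a model with vertex set $V$. Let $\varphi\colon A\to\mathbb Z$ take a constant value $\varphi(J)$ on each open edge $J$. Its \emph{Euler integral} is
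\[
\int_A\varphi\,d\chi=\sum_{v\in V\cap A}\varphi(v)-\sum_{J\subseteq A}\varphi(J).
\]
This is linear in $\varphi$ and is unchanged by subdivision. If $\varphi\geq0$ and the sets $\{\varphi\geq t\}$ are closed, it equals $\sum_{t\geq1}\chi(\{\varphi\geq t\})$.

The next proof relies on the minimal slopes $s_\nu$, as do the arguments of \cite{AGR}.

\begin{Proposition}\label{prop:euler}
For every nonempty closed connected set $A\subseteq\Gamma$,
\[
\mu_D(A)=\int_A(u_0-r)\,d\chi\qquad\text{and}\qquad\int_Au_0\,d\chi\geq\max_Au_0 .
\]
In particular $\int_\Gamma(u_0-r)\,d\chi=rg-r+d$, which is \eqref{eq:euler}.
\end{Proposition}

\begin{proof}
Fix $p$. For each $\nu\in T_p\Gamma$, choose a function in $\Rat(D)$ that vanishes at $p$ and has slope $s_\nu$ along $\nu$. The minimum of these functions has slope $s_\nu$ along every $\nu\in T_p\Gamma$. Hence
\begin{equation}\label{eq:vertex}
u_0(p)=D(p)-\sum_{\nu\in T_p\Gamma}s_\nu .
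\end{equation}

Choose an adapted model in which $A$ is a subgraph. Let $J=(0,\ell)$ be an open edge, and let $\nu,\nu'$ be the directions pointing into $J$ at $0$ and $\ell$. We claim that
\begin{equation}\label{eq:edge}
u_0(J)=-s_\nu-s_{\nu'} .
\end{equation}
For $0\leq x<\ell$, let $a(x)$ be the least right derivative at $x$ of a function in $\Rat(D)$. For $0<x\leq\ell$, let $b(x)$ be the greatest left derivative. Both can be computed from a finite set of generators of $\Rat(D)$, and the generators are concave on $J$. So $a$ is a right-continuous step function and $b$ is a left-continuous one. By \eqref{eq:vertex}, $b-a=u_0$ on $J$, and this is constant. Therefore $a$ and $b$ are continuous on $J$, hence constant. Their values are $a(0)=s_\nu$ and $b(\ell)=-s_{\nu'}$, which proves \eqref{eq:edge}.

Sum \eqref{eq:vertex} over the vertices of $A$, and subtract \eqref{eq:edge} for each edge of $A$. This gives
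\begin{equation}\label{eq:sum}
\int_Au_0\,d\chi=\sum_{p\in A}D(p)-\sum_{\nu\in\partial^{\rm out}A}s_\nu .
\end{equation}
Since $\chi(A)=1-g(A)$, the formula for $\mu_D(A)$ follows.

Now let $q\in A$, and write $D_q=D+\zero(f)$. As $D_q$ is effective,
\[
u_0(q)\leq\sum_{p\in A}D_q(p)=\sum_{p\in A}D(p)-\sum_{\nu\in\partial^{\rm out}A}\slope_\nu(f).
\]
The right side is at most \eqref{eq:sum}, because $\slope_\nu(f)\geq s_\nu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
(1) Let $B\in\MM(D)$. If its gap sequence were $(1,\dots,r+1)$, we would have $B=\Gamma$ and $u_0\equiv r$. This contradicts \eqref{eq:euler}, since $d\geq1$. So $B\subseteq\WL(D)$, and $u_0$ has a constant value $m\geq r+1$ on $B$. Proposition~\ref{prop:euler} gives $m\,\chi(B)\geq m$. Hence $\chi(B)=1$, that is, $B$ is a tree. The same proposition now gives $\mu_D(B)=m-r$. By \eqref{eq:wt} this is at most $\wt_D(B)$, with equality exactly when the gap sequence on $B$ is $(1,\dots,r,m+1)$.

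(2) For $t\geq1$, put $A_t=A\cap\{u_0\geq r+t\}$, and let $N_t$ be the number of maximal loci contained in $A_t$. The components of $A_t$ are components of $\{u_0\geq r+t\}$, so each contains a maximal locus by Lemma~\ref{lem:max}. Hence $\chi(A_t)\leq N_t$. By (1), a maximal locus $B\subseteq A$ lies in $A_t$ for exactly $\mu_D(B)$ values of $t$. Therefore
\begin{equation}\label{eq:layers}
\mu_D(A)=\sum_{t\geq1}\chi(A_t)\leq\sum_{t\geq1}N_t=\sum_{B\subseteq A}\mu_D(B).
\end{equation}

(3) By Proposition~\ref{prop:euler}, the numbers $\mu_D(A)$ add up to $rg-r+d$. So the inequality follows from (1) and (2).

Suppose that equality holds. The term $t=1$ of \eqref{eq:layers} gives $N_1=\chi(A)\leq1$, so each $A$ contains exactly one maximal locus. Moreover, the gap sequence on each maximal locus begins with $1,\dots,r$. By Lemma~\ref{lem:max}, every $\un_D(p)$ is bounded above by one of these sequences, so it also begins with $1,\dots,r$.

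Conversely, assume the two conditions, and let $B$ be the maximal locus in a component $A$. By Proposition~\ref{prop:euler} and $\chi(A)\leq1$,
\[
\mu_D(A)=\int_Au_0\,d\chi-r\chi(A)\geq\max_Au_0-r\geq\wt_D(B).
\]
Summing over $A$ gives $rg-r+d\geq\TW(D)$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
We bound the number of times that $u_k$ can increase along an edge. Let $J$ be an open edge of any model of $\Gamma$, not necessarily adapted. Parametrize $J$ by $(0,1)$ at constant speed.

\subsection{Convexity along an edge}
The following lemma can be deduced from \cite[Lemma~3.7]{Luo}. We give a direct proof.

\begin{Lemma}\label{lem:convex}
Let $F$ be a divisor, let $k\geq0$, and let $y_1<y<y_2$ be points of $J$. If $\rank(F-(y_i))\geq k$ for $i=1,2$, then $\rank(F-(y))\geq k$.
\end{Lemma}

\begin{proof}
Subtracting an arbitrary effective divisor of degree $k$ from $F$, we reduce to $k=0$. We may then assume that $F\geq(y_1)$ and that $F'=F+\zero(f)\geq(y_2)$ for some $f$.

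Suppose that no member of $|F|$ contains $y$. Then no member has both a point in $[y_1,y]$ and a point in $[y,y_2]$. Indeed, by \eqref{eq:slide}, two such points could be moved towards each other until one of them reaches $y$. So $F$ vanishes on $[y,y_2]$, and $F'$ vanishes on $[y_1,y]$. It follows that $f$ is convex on a neighborhood of $[y_1,y]$, concave on a neighborhood of $[y,y_2]$, and affine near $y$.

Put $h=\min(f,f(y))\in\Rat(F)$. The slope of $f$ at $y$ is zero, since otherwise $F+\zero(h)$ would contain $y$. Hence $f\geq f(y)$ near $y_1$, and $f\leq f(y)$ near $y_2$. Thus $h$ is constant near $y_1$ and equals $f$ near $y_2$. Then $F+\zero(h)$ contains both $y_1$ and $y_2$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:move}
Fix $k$ with $0\leq k\leq r$, and put $Z_m=\{x\in J\mid u_k(x)\geq m\}$ for $m\geq1$.
\begin{enumerate}
\item If $x_1<x_2$ lie in $Z_m$ and $m(x_2-x_1)<1$, then $[x_1,x_2]\subseteq Z_m$.
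\item If $x\in Z_m$, $1\leq m'<m$, $y\in J$, and $0\leq mx-m'y\leq m-m'$, then $y\in Z_{m'}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose $y_1>0$ with $y_1+m(x_2-x_1)<1$, and put $F=D-m(x_1)+(y_1)$. For $x\in[x_1,x_2]$, let $y$ be the point of $J$ with coordinate $y_1+m(x-x_1)$. By \eqref{eq:slide}, $D-m(x)\sim F-(y)$. Now apply Lemma~\ref{lem:convex}.

(2) Put $z=(mx-m'y)/(m-m')\in[0,1]$. By \eqref{eq:slide}, $D-m'(y)\sim D-m(x)+(m-m')(z)$, and the right side has rank at least $k$.
\end{proof}

\subsection{Separation of rises}
A \emph{rise} of $u_k$ on $J$ is a pair $(x,m)$ such that $x\in Z_m$ and the points immediately to the left of $x$ are not in $Z_m$. The key point is that rises are well separated in the coordinate $mx$, even when they occur at different levels $m$.

\begin{Proposition}\label{prop:rise}
Distinct rises $(x,m)$ and $(x',m')$ of $u_k$ on $J$ satisfy $|mx-m'x'|\geq1$. The function $u_k$ has at most $d-2k$ rises on $J$ if $k\leq\rho$, and none if $k>\rho$.
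\end{Proposition}

\begin{proof}
Suppose that $|mx-m'x'|<1$, where $m'\leq m$. If $m'=m$, then $Z_m$ contains the segment between $x$ and $x'$ by Lemma~\ref{lem:move}(1). So the larger of the two points does not give a rise.

Let $m'<m$. If $m'x'\leq mx$, then $0\leq mx-m'y<1$ for all $y$ immediately to the left of $x'$. These points lie in $Z_{m'}$ by Lemma~\ref{lem:move}(2). If $m'x'>mx$, put $y=mx/m'\in(0,x')$. Then $y\in Z_{m'}$ by Lemma~\ref{lem:move}(2), and $[y,x']\subseteq Z_{m'}$ by Lemma~\ref{lem:move}(1). In both cases $(x',m')$ is not a rise. This proves the first assertion.

Let $(x,m)$ be a rise, and let $y$ be immediately to the left of $x$. Then
\[
\rank(D-m(x))\geq k>\rank(D-m(y))\geq d-m-g .
\]
By Riemann--Roch, $D-m(x)$ is special. So \eqref{eq:clifford} gives $k\leq g-1$ and $m\leq d-2k$. The numbers $mx$ therefore lie in $(0,d-2k)$, and they are at mutual distance at least $1$. It remains to note that $d-2k\geq0$ for $k\leq\rho$. This follows from
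\begin{equation}\label{eq:rho}
d-r\geq\rho,
\end{equation}
which holds by \eqref{eq:clifford} if $D$ is special, and because $d-r=g$ otherwise.
\end{proof}

\subsection{End of the proof}
We may assume that $\Gamma$ is bridgeless. Take the model whose vertices are the points of valence at least $3$. It has $e(\Gamma)$ edges and $e(\Gamma)-g+1$ vertices, and each vertex lies in at most one maximal locus.

A maximal locus that contains no vertex is a closed segment, possibly a point, in an open edge $J$. Let $x$ be its left endpoint. Immediately to the left of $x$, the gap sequence is at most $\un_D(x)$ and differs from it. So some $u_k$ has a rise at $x$. By Proposition~\ref{prop:rise}, the number of maximal loci contained in $J$ is at most
\[
\sum_{k=0}^\rho(d-2k)=(\rho+1)(d-\rho).
\]
This proves the bound on $|\MM(D)|$.

To bound the weight of a point $p$, we use Clifford's inequality as in \cite[Proposition~1.3]{AK}. With $m=u_k(p)$, the divisor $D-m(p)$ has rank exactly $k$. If it is not special, then $m=d-g-k\leq r-k$, so the $k$-th term of \eqref{eq:wt} vanishes. If it is special, then $k\leq\rho$ and $m\leq d-2k$. In view of \eqref{eq:rho}, we obtain
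\begin{equation}\label{eq:wtbound}
\wt_D(p)\leq\sum_{k=0}^\rho(d-r-k)=(\rho+1)\bigl(d-r-\tfrac\rho2\bigr).
\end{equation}
This proves the bound on $\TW(D)$. For $D=K$ we have $(\rho+1)(d-\rho)=g(g-1)$, and the right side of \eqref{eq:wtbound} is $g(g-1)/2$. The last assertions follow. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{Wheels with a short generic rim}
We prove (1). Let $\Gamma$ consist of a cycle $C$ with vertices $q_1,\dots,q_g$, a further vertex $w$, and spokes $wq_i$ of length $1$. Choose the $g$ edge lengths of $C$ to be linearly independent over $\mathbb Q$, with sum less than $1/(2g)$. Then $\Gamma$ has genus $g$ and no cut vertices, and $K=(g-2)(w)+\sum_i(q_i)$.

Let $x\in\WL(K)$ be a point other than a vertex. We show that there are finitely many possibilities for $x$. Choose $f$ with $K+\zero(f)\geq g(x)$ and $f(w)=0$. Let $a_i$ and $b_i$ be the slopes of $f$ into the $i$-th spoke at $w$ and at $q_i$. The degree of $K+\zero(f)$ on the open spoke is $a_i+b_i$. Concavity on the spokes and effectivity at the vertices give
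\begin{equation}\label{eq:wheel}
a_i\geq f(q_i),\qquad b_i\geq-f(q_i),\qquad \sum_ia_i\leq g-2,\qquad b_i+\sum_{\nu\in T_{q_i}C}\slope_\nu(f)\leq1 .
\end{equation}

\smallskip\noindent
{\bf Step 1.} We show that $\min_Cf=0$. If the minimum were positive, all $a_i$ would be at least $1$, contrary to \eqref{eq:wheel}.

Suppose that it is $-t<0$. By concavity it is attained at some $q_i$. At such a vertex $b_i\geq1$, and the two slopes along $C$ are nonnegative. So $b_i=1$, and these two slopes vanish. By concavity and minimality, $f$ is constant on the two adjacent edges of $C$. Repeating the argument, we get $f\equiv-t$ on $C$ and $b_i=1$ for all $i$. In particular $t\leq1$. If $t=1$, then $f$ is affine on every edge. If $t<1$, then all $a_i$ are nonnegative, so $a_i+b_i\leq g-1$ for each $i$. Both cases contradict $K+\zero(f)\geq g(x)$.

The slopes of $f$ are at most $2g-2$ in absolute value, so $0\leq f<1$ on $C$. By \eqref{eq:wheel}, all $a_i$ and $b_i$ are nonnegative, and $a_i\geq1$ whenever $f(q_i)>0$.

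\smallskip\noindent
{\bf Step 2.} Suppose that $x\in C$. Since $b_i\geq0$, we have $\sum_i(q_i)+\zero(f|_C)\geq g(x)$ on the circle $C$. The degrees agree, so $g(x)\sim\sum_i(q_i)$ on $C$. Only $g$ points of $C$ satisfy this.

\smallskip\noindent
{\bf Step 3.} Suppose that $x$ lies on a spoke, say the first, so that $a_1+b_1\geq g$. If $f(q_1)=0$, then \eqref{eq:wheel} gives $b_1\leq1$ and $a_1\leq g-2$, which is impossible. So $q_1$ lies in a component $I$ of $C\cap\{f>0\}$. By concavity, $I$ is an open arc whose ends are vertices. By \eqref{eq:wheel}, the slope of $f$ into $I$ is $1$ at both ends.

Identify $I$ isometrically with $(0,L)$. Since $f(0)=f(L)=0$, the divisor of $f|_I$ on this open interval has degree $2$, and its coordinates, counted with multiplicity, add up to $L$. Let $k$ be the number of vertices in $I$. The divisor
\[
R=\sum_{q_i\in I}(q_i)-b_1(q_1)+\zero(f|_I)
\]
on $I$ is effective, because $b_i\geq0$. It has degree $k+2-b_1$, and its coordinates add up to
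\begin{equation}\label{eq:moment}
L+\sum_{q_i\in I}q_i-b_1q_1 .
\end{equation}
This is an integral combination of edge lengths of $C$ in which the last edge of $I$ has coefficient $1$. So it is nonzero. Hence $R\neq0$, and $b_1\leq k+1$. Also $a_1\leq g-2-(k-1)$, since $a_i\geq1$ for $q_i\in I$.

As $a_1+b_1\geq g$, both inequalities are equalities. So $b_1=k+1$, and $R$ is the single point with coordinate \eqref{eq:moment}. Thus $I$ and $q_1$ determine $f|_I$, and in particular $f(q_1)$. Since $a_1+b_1=g$, the only break point of $f$ on the spoke is $x$, and its distance from $w$ is $(f(q_1)+b_1)/g$. There are finitely many choices for the spoke and for $I$, so $\WL(K)$ is finite. \qed

\subsection{Curves with many maximal points}
We prove (2). Put $n=\lceil\sqrt g\,\rceil$, and write $g=\gamma_1+\dots+\gamma_n$ with $2\leq\gamma_t\leq n$. Choose $\delta,\varepsilon>0$ such that $1,\delta,\varepsilon$ are linearly independent over $\mathbb Q$ and
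\begin{equation}\label{eq:small}
2d\delta<\varepsilon,\qquad(d+n)\varepsilon<1 .
\end{equation}
Start with an edge $vv'$ of length $2\delta$ and midpoint $o$. For $t=1,\dots,n$, attach a \emph{branch} consisting of
\begin{itemize}
\item two new vertices $a_t$ and $b_t$,
\item edges $va_t$ and $v'b_t$ of length $\varepsilon$, and
\item $\gamma_t$ edges of length $1$ between $a_t$ and $b_t$, which we call \emph{long}.
\end{itemize}
The resulting curve $\Gamma$ has genus $g$, has no cut vertices, and satisfies $e(\Gamma)=g+2n+1$. Let $\iota$ be the involution that reverses $vv'$ and each long edge and exchanges $va_t$ with $v'b_t$. Its quotient is a tree, so $\Gamma$ is hyperelliptic, and $\iota(o)=o$.

Put $D=d(o)$. Then $r\geq g-1$ and $d-r\in\{g-1,g\}$, and $D\sim K$ if $d=2g-2$. By \eqref{eq:KY}, for $0\leq k\leq g-1$ and $m\geq0$,
\begin{equation}\label{eq:uk}
u_k(x)\geq m\quad\Longleftrightarrow\quad m\leq d-g-k\ \text{ or }\ |(d-2k)(o)-m(x)|\neq\emptyset .
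\end{equation}
Fix an open long edge $J$ in the $t$-th branch, identified with $(0,1)$ starting from $a_t$. Put $c=\gamma_t+n-2$. Then $2c<4\sqrt g\leq g$.

\begin{Lemma}\label{lem:many}
At least $(g-c)(d-g-c-1)$ points of $J$ are maximal $D$-Weierstrass loci.
\end{Lemma}

\begin{proof}
Let $0\leq k<g-c$. Put $N=d-2k$ and $m=N-c$, so that $m>d-g-k$. For an integer $j$ with $N/2<j<m$, put $i=N-j$ and
\begin{equation}\label{eq:x}
\tau=(j-i)\delta+(j-i+n-1)\varepsilon,\qquad x=\frac{j+\tau}{m}.
\end{equation}
By \eqref{eq:small} we have $0<\tau<1$, so $\frac12<x<1$. Define a rational function $f$ with $f(o)=0$ as follows.
\begin{itemize}
\item It has slope $i$ from $o$ to $v$, and slope $j$ from $o$ to $v'$.
\item For $s\neq t$, it has slope $1$ on the initial segment of $va_s$ of length $(j-i)\delta$, and it equals $j\delta$ on the rest of the $s$-th branch.
\item It has slope $i-n+1$ from $v$ to $a_t$, and slope $j$ from $v'$ to $b_t$. Thus $f(b_t)-f(a_t)=\tau$.
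\item On each long edge of the $t$-th branch other than $J$, it has slope $1$ from $a_t$ for a distance $\tau$, and is constant afterwards.
\item On $J$, it has slope $i-c$ from $a_t$ to $x$, and slope $j$ from $b_t$ to $x$.
\end{itemize}
Continuity at $x$ is the equation $(i-c)x=\tau+j(1-x)$, which holds by \eqref{eq:x}. The outgoing slopes add up to zero at $v$, $v'$ and all $a_s,b_s$. Therefore
\[
N(o)+\zero(f)=m(x)+R,
\]
where $R$ has one point in the interior of each edge $va_s$ with $s\neq t$, and one in the interior of each long edge of the $t$-th branch other than $J$. By \eqref{eq:uk}, $u_k(x)\geq m$.

Let $y\neq x$ be close to $x$, and let $z\in J$ have coordinate $x+m(y-x)$. By \eqref{eq:slide},
\[
N(o)-m(y)\sim R+(x)-(z).
\]
The divisor $R+(x)$ consists of distinct points of valence two, and their complement is connected. By the burning algorithm, $R+(x)-(z)$ is $z$-reduced, so its linear system is empty. By \eqref{eq:uk}, $u_k(y)<m$. Thus $\{x\}$ is a component of $\{u_k\geq m\}$, and it is a maximal locus by Lemma~\ref{lem:max}. Since $\iota$ fixes $D$, the point $1-x<\frac12$ is a maximal locus too.

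In \eqref{eq:x}, the coefficients of $\varepsilon$ and $\delta$ in $x$ differ by $(n-1)/m$, and the coefficient of $1$ is $j/m$. By linear independence, $x$ determines $m$ and $j$. So different pairs $(k,j)$ give different points. For each $k$ there are at least $N/2-c-1$ choices of $j$. The number of points obtained is therefore at least
\[
\sum_{k=0}^{g-c-1}(d-2k-2c-2)=(g-c)(d-g-c-1).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:heavy}
Every $x\in J$ satisfies $\wt_D(x)\geq\binom{g-2c}{2}$.
\end{Lemma}

\begin{proof}
Let $0\leq k\leq g-1-2c$, and put $N=d-2k$. Then $N\geq2c$. Let $\Gamma_t$ be the union of $vv'$ and the $t$-th branch, a curve of genus $\gamma_t$. The divisor
\[
F=N(o)-(n-1)(v)-(n-1)(v')-(N-2c)(x)
\]
on $\Gamma_t$ has degree $2\gamma_t-2\geq\gamma_t$. By Riemann--Roch, there is a function $f$ on $\Gamma_t$ with $F+\zero(f)\geq0$. Since $f\in\Rat(N(o))$, its slopes are at most $d$ in absolute value. So $|f(v')-f(v)|\leq2d\delta<\varepsilon$.

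Suppose that $f(v)\leq f(v')$; the other case is symmetric. For each $s\neq t$, extend $f$ with slope $1$ on the initial segment of $va_s$ of length $f(v')-f(v)$, and by the constant $f(v')$ on the rest of that branch. This lowers the coefficient of $\zero(f)$ at $v$ by at most $n-1$, and lowers no other coefficient. Hence $N(o)+\zero(f)\geq(N-2c)(x)$ on $\Gamma$.

By \eqref{eq:uk}, $u_k(x)\geq d-2k-2c$. Since $d-r\geq g-1$, formula \eqref{eq:wt} gives
\[
\wt_D(x)\geq\sum_{k=0}^{g-1-2c}(g-1-2c-k)=\binom{g-2c}{2}.\qedhere
\]
\end{proof}

There are $g$ long edges, and $c<2\sqrt g$ for each of them. As $d-g+1\geq g-1$, Lemmas~\ref{lem:many} and~\ref{lem:heavy} give the required lower bounds for $|\MM(D)|$ and $\TW(D)$. The matching upper bounds follow from Theorem~\ref{thm:upper}, with $\rho=g-1$ and $e(\Gamma)=g+2n+1$. \qed

\section{Proofs of Theorem~\ref{thm:hyp} and Proposition~\ref{prop:segment}}\label{sec:rest}

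\subsection{Proof of Theorem~\ref{thm:hyp}}
Take $D=K\sim(2g-2)(o)$. For $1\leq j\leq g-1$, the divisor $2j(o)$ has rank $j$ by \eqref{eq:KY}. Let $U_j(p)\geq j$ be the coefficient at $p$ of its $p$-reduced representative. Again by \eqref{eq:KY}, $u_{g-1-j}=\max(j-1,U_j)=U_j$, and $u_{g-1}=0$. Thus $\wt_K=\sum_{j=1}^{g-1}(U_j-j)$. Applying Proposition~\ref{prop:euler} to each divisor $2j(o)$, we get
\[
\int_\Gamma\wt_K\,d\chi=\sum_{j=1}^{g-1}(jg-j+2j)=\frac{g^3-g}{2}.
\]
This is the first assertion.

For the bounds we may assume that $\Gamma$ is bridgeless, so that $K\geq0$. Take an adapted model with vertex set $V$. For a direction $\nu$ at a vertex, let $J_\nu$ be the open edge that it enters. Consider
\[
S=\sum_{v\in V}\sum_{\nu\in T_v\Gamma}\bigl(\wt_K(v)-\wt_K(J_\nu)\bigr).
\]
Every term is nonnegative, and the term of a direction leaving a maximal locus is positive. A maximal locus $B$ is a tree by Theorem~\ref{thm:lower}, so the number of directions leaving it is $2+\sum_{v\in B}K(v)\geq2$. Hence $2|\MM(K)|\leq S$. On the other hand, $\val(v)=2+K(v)$ and \eqref{eq:wtbound} give
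\[
S=2\int_\Gamma\wt_K\,d\chi+\sum_{v\in V}K(v)\wt_K(v)\leq g^3-g+(2g-2)\binom g2=2(g^3-g^2).
\]
So $|\MM(K)|\leq g^3-g^2$ and $\TW(K)\leq(g^3-g^2)\binom g2$. The last assertion now follows from Theorem~\ref{thm:sharp}(2) with $d=2g-2$. \qed

\subsection{Proof of Proposition~\ref{prop:segment}}
Let $\Gamma$ have vertices $a,a',b,b',c,c'$. Join $a$ to $a'$ by two edges and $b$ to $b'$ by two edges, and add single edges $ac$, $a'c'$, $bc$, $b'c'$, $cc'$. Give $ac$ length $3$ and all other edges length $1$. This curve is trivalent of genus $4$ and has no cut vertices. Let $p_x\in ac$ be the point at distance $x$ from $a$ along that edge, and let $q_y\in a'c'$ be the point at distance $y$ from $a'$. We show that
\[
B=\{p_x\mid 5/2\leq x\leq 11/4\}
\]
is a maximal locus.

For $p_x\in B$, put $y=4x-10\in[0,1]$. Let $f$ equal $0$ on $b'c'$, on the two edges $bb'$, and between $q_y$ and $c'$. Let it equal $-y$ on the two edges $aa'$. Give it slope $1$ from $a'$ to $q_y$, from $b$ to $c$, from $c'$ to $c$ and from $a$ to $p_x$, and slope $3$ from $c$ to $p_x$. It is continuous because $-y+x=1+3(3-x)$, and
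\[
K+\zero(f)=4(p_x)+(q_y)+(b').
\]

We use three instances of the burning algorithm, where $0<z<3$.
\begin{enumerate}
\item[(i)] $(p_z)+(a')+(b')$ is $p_{z'}$-reduced for $0\leq z'<z$. The fire passes $a,a',c',c,b,b',p_z$ in turn.
\item[(ii)] $(p_z)+(c')+(b')$ is $p_{z'}$-reduced for $z<z'\leq3$. The fire passes $c,b,b',c',a',a,p_z$ in turn.
\item[(iii)] $(q_y)+(b')$ is $p_z$-reduced. The fire passes $a,a',c,b,b',c'$ in turn, and then covers $a'c'$.
\end{enumerate}
The edges $ac$ and $a'c'$ form a cut, so
\[
K-3(p_x)\sim(p_x)+(q_y)+(b')\sim(p_{x-y})+(a')+(b').
\]
By (i), the last divisor is $a$-reduced. It does not contain $a$, so $\rank(K-3(p_x))=0$. We have seen that $\rank(K-4(p_x))\geq0$, and (iii) gives $\rank(K-5(p_x))=-1$. Hence the gap sequence is $(1,2,3,5)$ at every point of $B$.

Now let $p_x$ be an endpoint of $B$, let $p_{x'}\notin B$ be close to it, and put $z'=x+4(x'-x)$. By \eqref{eq:slide},
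\[
K-4(p_{x'})\sim(p_x)+(q_y)+(b')-(p_{z'}).
\]
The right side is $p_{z'}$-reduced, by (i) if $x=5/2$ and by (ii) if $x=11/4$. So $p_{x'}\notin\WL(K)$. Thus $B$ is a connected component of $\WL(K)$ with constant gap sequence, and it is therefore a maximal locus. \qed

\section{Questions}\label{sec:questions}
Corollary~\ref{cor:main} leaves a factor of $3$ in the leading constant of the maximum.

\begin{Question}
Is $\TW(K)\leq(\frac12+o(1))g^5$ for all tropical curves of genus $g$?
\end{Question}

By Theorems~\ref{thm:upper} and~\ref{thm:hyp}, this holds for curves with $e(\Gamma)=(1+o(1))g$ and for hyperelliptic curves. By Theorem~\ref{thm:sharp}, the constant $\frac12$ is optimal in both classes.

\begin{Question}
Which trees occur as maximal $K$-Weierstrass loci on bridgeless tropical curves?
\end{Question}

\end{document}
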